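\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\chow}{\operatorname{CH}}
\newcommand{\chowhom}{\chow^{\mathrm{hom}}}
\newcommand{\chowlin}{\chow^{\mathrm{lin}}}
\newcommand{\GHC}{\mathrm{GHC}}
\newcommand{\tr}{{}^{\mathsf T}\kern-0.9pt}

\title[Small Chow groups of linear sections]{A short proof of Peters' theorem on small Chow groups of linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

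\begin{document}
\begin{abstract}
Peters proved a Bloch-type theorem for odd-dimensional linear sections $X$ of a variety $W$ when the middle cohomology of $X$ comes from a family of cycles over a curve. The theorem is deduced here from one identity between correspondences, evaluated first on a differential form and then on a cycle. Several of the original hypotheses are not needed.
\end{abstract}
\maketitle

\centerline{\tt MSC Classification 14C15, 14C30}

\section{Introduction}

Since Mumford \cite{Mum} one knows that holomorphic forms make Chow groups large. The generalized Bloch conjecture asks for a converse. A proof for surfaces has recently been announced \cite{O}, but threefolds remain open; see \cite{BV}. Extending a method of Voisin \cite{V}, Peters \cite[Theorem~15]{P} obtained such a converse for certain linear sections of dimension $2m+1$. This note gives a short proof of his theorem for every $m$ (Theorem~\ref{main}). For threefolds the outcome is the following.

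\begin{theorem*}
Let $W\subset\bP^N$ be smooth, of dimension at least $4$, with $\chowhom_1(W)=0$. Suppose that a very general $3$-dimensional linear section has $h^{1,1}=1$ and carries a family of $1$-cycles whose Abel--Jacobi map is onto. Then, under Peters' condition on linear subspaces (Assumption~\ref{assu}), every smooth $3$-dimensional linear section $X$ has $\chowhom_0(X)=0$.
\end{theorem*}

Here is the idea. Let $i:X\hookrightarrow W$ be the inclusion and let $\alpha$ be the given family of $m$-cycles, parametrized by a curve $C$. Allowing $C$ to be disconnected, one can let $\alpha$ vary algebraically with the equations of $X$. This alone forces an identity
\[
\alpha_*\alpha^*=a\cdot\mathrm{id}+i^*\Gamma_*i_*,\qquad a\in\Q,
\]
with $\Gamma$ a self-correspondence of $W$. A holomorphic $1$-form on $C$ has positive norm, and this gives $a\ne0$. A curve has no cycles of negative dimension, so $\alpha^*$ kills $\chow_j(X)$ for $j<m$. Hence $i_*$ is injective on these groups, and it only remains to compute in $W$.

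Let me compare this with earlier work. Peters also studies $\alpha_*\alpha^*$, following \cite{V}, but does so in a pencil. He needs normal functions, an intermediate Jacobian without extra endomorphisms, the Chow groups of a blow-up, the Bloch--Srinivas method and a ``reflexive vanishing'' property. None of these appears below.

The closest argument, and the simplest one I know, is Voisin's in \cite{V2}. It is a sequel to \cite{V1}, where Peters' example is recovered. She first constructs a decomposition of the diagonal in cohomology, for which $\alpha^*$ has to respect intersection forms up to a scalar. She then spreads it out, and finally lifts it to rational equivalence by means of a projective bundle over a blow-up of $W\times W$. Her theorem assumes that all Chow groups of $W$ inject into cohomology. Laterveer, Nagel and Peters \cite{LNP} assume instead that $W$ has finite-dimensional motive and satisfies the Lefschetz standard conjecture. Neither assumption is among the hypotheses of \cite{P}.

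The simplification made here is that no decomposition in cohomology has to be constructed or lifted: it suffices to see that one number is non-zero. This is also why $W$ can be arbitrary in Proposition~\ref{inj}. The tools are borrowed. Spreading out with disconnected fibres is \cite[Lemma~1.4]{V2}. Testing the coefficient of the diagonal on vanishing cohomology, and the use of positivity, occur in \cite[Proposition~1.6 and Remark~0.5]{V2}. Lemma~\ref{universal} is a form of the former without the blow-up, as in the stratification argument of Fu, Laterveer and Vial \cite[\S2.1]{FLV}.

The argument just sketched needs $H^{2m+1}(X)\neq0$, as do those of Peters and Voisin. The statement in \cite{P} does not exclude $H^{2m+1}(X)=0$, and I settle that case directly from his condition on linear subspaces. Remark~\ref{literal} says exactly which part of the condition is used where.

\subsection*{Notation and conventions}
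Varieties are complex. Chow groups and cohomology have $\Q$-coefficients, and $\chowhom$ denotes the homologically trivial classes. An \emph{$s$-plane} is a linear subspace of dimension $s$, and $h$ is the hyperplane class. The subgroup $\chowlin_s(X)\subset\chow_s(X)$ is spanned by $h^{\dim X-s}$ and the $s$-planes in $X$. A correspondence $\alpha$ acts by $\alpha_*$, and its transpose $\tr\alpha$ acts by $\alpha^*$.

Throughout, $m\ge1$, $n=2m+1$, and $W\subset\bP^N$ is a smooth irreducible projective variety of dimension $n+r$ with $r\geq1$. A \emph{section} $i:X\hookrightarrow W$ is a transversal linear section of dimension $n$. Results in \cite{P} and \cite{V2} are numbered as in the arXiv versions.

\section{Correspondences on the universal section}

Let $T$ be the vector space of $r$-tuples of linear forms on $\bP^N$. Those $t$ which cut out a section $X_t$ form a dense open set $T^\circ$. The family $\cX\to T^\circ$ is smooth and projective, so all sections have the same Hodge numbers. For $U\subset T^\circ$ put
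\[
\cX^2_U=\cX_U\times_U\cX_U=\{(x,y,t)\in W\times W\times U\mid t(x)=t(y)=0\}.
\]
Let $\Delta\subset\cX_U^2$ be the relative diagonal and $p:\cX^2_U\to W\times W$ the projection.

\begin{lemma}\label{universal}
Let $U\subset T^\circ$ be open and dense. Every $\Theta\in\chow^n(\cX^2_U)$ has the form
\[
\Theta=a\Delta+p^*\Gamma,\qquad a\in\Q,\quad\Gamma\in\chow^n(W\times W).
\]
\end{lemma}

\begin{proof}
Two distinct points impose independent conditions on linear forms. So $\cX_U^2\setminus\Delta$ is open in a vector bundle over the complement of the diagonal in $W\times W$. Restriction to an open set and pull-back to a vector bundle are onto on Chow groups \cite[Propositions~1.8 and~1.9]{Fu}. Hence there is a $\Gamma$ such that $\Theta-p^*\Gamma$ vanishes off $\Delta$. Now $\Delta$ has codimension $n$, and it is irreducible, being open in a vector bundle over $W$. By the localization sequence \cite[Proposition~1.8]{Fu}, $\Theta-p^*\Gamma$ is a multiple of $\Delta$.
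\end{proof}

On the fibre $X\times X$ over $t$ the class $\Theta$ restricts to $\Theta_t=a\Delta_X+(i\times i)^*\Gamma$. By the projection formula it acts as $a\cdot\mathrm{id}+i^*\Gamma_*i_*$. So, in cohomology as well as in the Chow groups of $X$,
\begin{equation}\label{scalar}
(\Theta_t)_*z=az\qquad\text{whenever } i_*z=0.
\end{equation}

\section{Sections for which the generalized Hodge conjecture holds}

The form of the generalized Hodge conjecture used in \cite{P} is this:
\begin{quote}
$\GHC_m(X)$: for some smooth projective curve $C$ and some $\alpha\in\chow^{m+1}(C\times X)$, the map $\alpha_*:H^1(C)\to H^n(X)$ is onto.
\end{quote}
It says that the Abel--Jacobi map $J(C)\to J^{m+1}(X)$ is onto. A parameter space of higher dimension can be cut down to a curve by the Lefschetz hyperplane theorem. By duality the condition also says that $\alpha^*:H^n(X)\to H^1(C)$ is injective.

Fix a countable algebraically closed field $F\subset\C$ over which $W\subset\bP^N$ is defined. Call $X_t$ \emph{very general} if $t$ lies in no proper subvariety of $T$ defined over $F$.

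\begin{prop}\label{inj}
Suppose that some very general section satisfies $\GHC_m$, and that $i_*:H^n(X)\to H^{n+2r}(W)$ has non-zero kernel for one, hence every, section $X$. Then for every section $X$ and every $j<m$ the map $i_*:\chow_j(X)\to\chow_j(W)$ is injective.
\end{prop}

One first lets the curve move with the section.

\begin{lemma}\label{spread}
If some very general section satisfies $\GHC_m$, there are a dense open $U\subset T^\circ$, a smooth projective family $\cC\to U$ of possibly disconnected curves $C_t$, and a class $\alpha\in\chow^{m+1}(\cC\times_U\cX_U)$ such that $\alpha_t^*:H^n(X_t)\to H^1(C_t)$ is injective for all $t\in U$.
\end{lemma}

\begin{proof}
The equations of the given section, its curve and its cycle are defined over a finitely generated $F$-subalgebra $A\subset\C$. The irreducible variety $S=\operatorname{Spec}(A\otimes_F\C)$ dominates $T$, since the section is very general. After inverting an element of $A$, the variety $S$ is smooth and maps to $T^\circ$, and the curve and the cycle are fibres of a smooth projective family $\cC\to S$ and of a class $\alpha$ on $\cC\times_{T^\circ}\cX$. The maps $\alpha_s^*$, $s\in S$, form a morphism of local systems. One of them is injective, so all are.

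Cutting $S$ by general hyperplanes and shrinking, one makes it finite \'etale over a dense open $U\subset T^\circ$. Now view $\cC$ as a family over $U$. Its fibre over $t$ is the disjoint union of the curves $C_s$ with $s$ above $t$, and the components of $\alpha_t^*$ are the injective maps $\alpha_s^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inj}]
Take $U$ and $\alpha$ from Lemma~\ref{spread}. Apply Lemma~\ref{universal} to the composition of relative correspondences
\[
\Theta=\alpha\circ\tr\alpha\in\chow^n(\cX_U^2),\qquad(\Theta_t)_*=\alpha_{t*}\alpha_t^*,
\]
to obtain $a$ and $\Gamma$. Let $t\in U$ and $X=X_t$.

The kernel of $i_*$ on $H^n(X)$ is a non-zero Hodge structure, and $\alpha_t^*$ embeds it in $H^1(C_t)$. So there is an $\omega\in H^n(X,\C)$ with $i_*\omega=0$ for which $\eta=\alpha_t^*\omega$ is a non-zero holomorphic $1$-form. By \eqref{scalar},
\[
a\int_X\omega\wedge\bar\omega=\int_X(\alpha_{t*}\eta)\wedge\bar\omega=\pm\int_{C_t}\eta\wedge\bar\eta\neq0 .
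\]
Thus $a\ne0$. If $z\in\chow_j(X)$ and $j<m$, then $\alpha_t^*z\in\chow_{j-m}(C_t)=0$. If also $i_*z=0$, then \eqref{scalar} gives $az=0$, so $z=0$. This proves the assertion for the general section.

The sections $X=X_t$ with $t\notin U$ are reached by the usual specialization. Choose an open piece $R$ of a line through $t$ with $R\setminus\{t\}\subset U$. Over $R\setminus\{t\}$ represent $\alpha$ by a cycle of dimension $m+2$, and let $D\subset\cX_R$ be the closure of the image of its support. Then $\dim D_t\le m+1$. Extend $\Theta$ to $\cX^2_R$ as $a\Delta+p^*\Gamma$, so that \eqref{scalar} still holds. By localization, $\Theta$ is the sum of a class supported on $D\times_R\cX_R$ and a class supported on the fibre $X\times X$. The latter restricts to zero on this fibre, whose normal bundle is trivial. So $\Theta_t$ is supported on $D_t\times X$. For $j<m$ the moving lemma moves any $j$-cycle off $D_t$. Hence $\Theta_t$ kills $\chow_j(X)$, and one concludes as before.
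\end{proof}

\section{Controlling linear cycles through the ambient variety}

\begin{theorem}\label{main}
Suppose that
\begin{enumerate}
\item $\chowhom_m(W)=0$;
\item some very general section has $h^{m,m}=1$ and satisfies $\GHC_m$.
\end{enumerate}
If Assumption~\ref{assu} below holds, then every section $X$ satisfies
\[
\chowlin_{m-1}(X)\cap\chowhom_{m-1}(X)=0 .
\]
When $H^n(X)\neq0$, the Assumption can be replaced by the weaker condition
\begin{equation}\label{weak}
\text{every $(m-1)$-plane in $X$ lies in an $m$-plane in $W$.}
\end{equation}
\end{theorem}

This contains \cite[Theorem~15]{P}. There it is assumed in addition that $X$ is sufficiently general with $h^{m-1,m-1}(X)=1$, that the smooth linear sections $Y$ of dimension $n+1$ have $\chowhom_0(Y)=\chowhom_{m+1}(Y)=0$, and that those of dimension $n-1$ have the reflexive vanishing property. Since $\chowlin_0=\chow_0$, the case $m=1$ is the theorem of the Introduction, which contains \cite[Corollary~16]{P}:

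\begin{cor}\label{three}
For $m=1$, the hypotheses of Theorem~\ref{main} imply $\chowhom_0(X)=0$.
\end{cor}

The condition on linear subspaces is \cite[Assumption~17]{P}. It concerns all sections: Peters applies it both to $X$ and to an auxiliary section.

\begin{ass}\label{assu}
For $s\in\{m-1,m\}$, every section $X$ and every $s$-plane $M\subset X$:
\begin{enumerate}
\item[(i)] some smooth $(n+1)$-dimensional linear section $Y\supset X$ of $W$ contains an $(s+1)$-plane $L$ with $L\cap X=M$;
\item[(ii)] a general hyperplane through $L$ meets $Y$ transversally.
\end{enumerate}
\end{ass}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $H^n(X)\ne0$ and that \eqref{weak} holds. The latter follows from (i) with $s=m-1$.

Take $(C,\alpha)$ as in $\GHC_m$ for the very general section, with denominators cleared. By (1), $i_*\alpha_*$ kills $\chowhom_0(C)$. So the homomorphism that it induces from $J(C)$ to the intermediate Jacobian of $W$ has torsion image. This image is connected, hence zero, and therefore $i_*\alpha_*=0$ on $H^1(C)$. As $\alpha_*$ is onto, $i_*$ vanishes on all of $H^n$. Thus Proposition~\ref{inj} applies.

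By the Lefschetz hyperplane theorem $h^{m,m}(W)=1$. With Poincar\'e duality and (1), this gives $\chow_m(W)=\Q\,h^{n+r-m}$. An $(m-1)$-plane in $X$ lies in an $m$-plane $L\subset W$, so its class in $W$ is $h\cdot[L]$. Consequently
\[
i_*\chowlin_{m-1}(X)\subset\Q\,h^{n+r-m+1}.
\]
If $c\in\chowlin_{m-1}(X)$ is homologically trivial, then $i_*c$ has degree zero, so $i_*c=0$. Proposition~\ref{inj} gives $c=0$.

There remains the case $H^n(X)=0$, under Assumption~\ref{assu}. If $X$ contains no $(m-1)$-plane, then $\chowlin_{m-1}(X)=\Q\,h^{m+2}$ and the claim is clear. Otherwise the Assumption for $s=m-1$ gives a section containing an $m$-plane. Applied to this section with $s=m$, it gives a section $X'$ containing an $(m+1)$-plane $\Lambda$. Put $d=\deg W$. Since $h^{m,m}(X')=1$, the cohomology class of $\Lambda$ in $X'$ is $h^m/d$. The integer $\Lambda\cdot\Lambda\cdot h$ then equals $1/d$. So $d=1$, $X$ is a projective space, and the claim holds.
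\end{proof}

\begin{rmk}\label{literal}
The last paragraph uses neither $H^n(X)=0$ nor the smoothness of $W$. It shows that clause (ii) for $s=m$, taken as printed, leaves only trivial cases. Peters' proof never invokes that clause. It does take $\alpha\circ\tr\alpha$ to induce a non-zero endomorphism of $J^{m+1}(X)$ \cite[\S4]{P}, which presupposes $H^n(X)\ne0$. The substance of his theorem is therefore the first case above, and for this reason I have proved it from \eqref{weak} alone. I make no claim for $m\ge2$ and $H^n(X)=0$ if the clause is deleted.
\end{rmk}

\begin{rmk}
For $m=1$ no condition on linear subspaces is needed, whatever $H^3(X)$ is. In fact the conditions on Hodge numbers in \cite[Corollary~16]{P} suffice, if one admits two deep theorems not used above. These conditions give $h^{1,0}(X)=h^{3,0}(X)=0$ and $h^{1,1}(X)=1$. So $K_X$ is numerically a multiple of $h$, and
\[
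-K_X\cdot c_2(X)=24\chi(\OO_X)>0.
\]
Thus $K_X$ is not numerically trivial. Nor is it ample, for then Yau's inequality $8K_X\cdot c_2(X)\ge3K_X^3$ would hold \cite{Y}. So $X$ is Fano, hence rationally connected \cite{Ca,KMM}, and $\chowhom_0(X)=0$. This shortcut fails for the singular threefold of the next section, whereas the proof of Proposition~\ref{inj} carries over.
\end{rmk}

\section{The weighted complete intersection}

Peters' application is the general threefold $X$ of type $(6,6,6)$ in
\[
P=\bP(2^4,3^3)=\bP^6/G,\qquad G=\mu_2^4\times\mu_3^3 .
\]
It is of general type, with $p_g=0$. Like Peters, I take as known that the sextics embed $P$, and that a construction of Ortland gives $\GHC_1(X)$; see \cite[\S\S2.9--2.10]{Reid} and \cite[Example~19]{P}.

First, $H^3(X)\ne0$. Indeed $X$ has degree $6^3/(2^43^3)=\frac12$, and its singularities are $27$ points of type $\frac12(1,1,1)$. The coefficient of $x^3$ in $(1+2x)^4(1+3x)^3(1+6x)^{-3}$ is $-211$. By the orbifold Gauss--Bonnet formula the Euler number of $X$ is $-\frac{211}2+\frac{27}2=-92$, while $b_1=b_5=0$.

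Now let $T$ be the space of triples of weighted sextics, and work with the inverse images $\tilde X_t\subset W=\bP^6$. They are smooth for general $t$ by Bertini's theorem. The Chow groups and the cohomology of $X_t$ are the $G$-invariants of those of $\tilde X_t$. Points in different orbits impose independent conditions on sextics. So the proof of Lemma~\ref{universal} gives
\[
\Theta=\sum_{g\in G}a_g\Delta_g+p^*\Gamma,
\]
where $\Delta_g$ is the relative graph of $g$. Hence \eqref{scalar} holds for $G$-invariant classes, with $a=\sum a_g$. Ortland's family, pulled back and spread out as in Lemma~\ref{spread}, makes $\alpha_t^*$ injective on $H^3(\tilde X_t)^G\neq0$. Since $W=\bP^6$, the map $i_*$ kills both $H^3(\tilde X_t)$ and $\chowhom_0(\tilde X_t)$. The proof of Proposition~\ref{inj}, applied to invariant classes, now gives $a\neq0$ and then $\chowhom_0(X)=0$.

\end{document}
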